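\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}[1]{\mathbf P\{#1\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vd}{\xrightarrow{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hS}{\widehat S}
\newcommand{\bo}{\overline\omega}
\newcommand{\sz}[1]{\langle #1\rangle_{\kappa,T}}

\begin{document}

\title[Two-sided bounds in Dickman approximation]{Two-Sided Bounds in Dickman Approximation and the Domain of Attraction for Weighted Sums}
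\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the sums $S(t)=\sum_{z_k\le t}z_kX_k$, where $(z_k)_{k\in\N}$ are arbitrary positive weights increasing to infinity and $(X_k)_{k\in\N}$ are arbitrary independent non-negative integer-valued random variables. Let $D_c$ be a generalized Dickman random variable and $d_K$ the Kolmogorov distance. For $0<\kappa\le c$, we determine
\[
\sup_{t\le T}\,t^\kappa d_K(S(t)/t,D_c)
\]
up to factors depending only on $c$ and $\kappa$, in terms of finitely many truncated cumulants and the expected number of summands exceeding $t$. The same is done for the Wasserstein distance when $0<\kappa<c+1$. Both ranges of $\kappa$ are exact. The fastest possible rate in the Kolmogorov distance is $t^{-c}$, and it is attained for every $c$.

As a consequence, $S(z_n)/z_n$ converges in distribution to $D_c$ if and only if the rescaled point process of the weights converges to a scale-invariant Poisson process and, with probability tending to one, no summand exceeds $z_n$.
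\end{abstract}

\maketitle

\section{Introduction}

For $c>0$, let $\eta_c$ be the scale-invariant Poisson process on $(0,\infty)$ with intensity measure $cx^{-1}dx$. The sum $D_c$ of its points in $(0,1]$ has the \emph{generalized Dickman distribution}. The $j$th cumulant of $D_c$ is $c/j$. Its distribution function $F$ is continuous and satisfies
\begin{equation}\label{eq:F}
F(x)=Ax^c,\quad x\in[0,1],\qquad\text{where } A=F(1)>0,
\end{equation}
see \cite{Arr,ABT}. The \emph{Kolmogorov distance} $d_K$ and the \emph{Wasserstein distance} $d_W$ between two random variables are the supremum norm and the $L^1$-norm of the difference of their distribution functions. We write $\vd$ for convergence in distribution, with respect to the vague topology in the case of point processes.

Let $0<z_1\le z_2\le\cdots$ be deterministic weights tending to infinity, and let $(X_k)_{k\in\N}$ be independent random variables in $\N_0=\{0,1,\dots\}$. We study the sums and the point processes
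\[
S(t)=\sum_{k:\,z_k\le t}z_kX_k,\qquad \nu_n=\sum_{k=1}^\infty X_k\delta_{z_k/z_n}.
\]
Bhattacharjee and Molchanov \cite{BM} characterized the convergence $\nu_n\vd\eta_c$. In \cite[Theorem~3.3]{BM}, they proved that $S(z_n)/z_n\vd D_c$ if $z_k/z_{k-1}\to1$ and, for $q_k^i=\Prob{X_k=i}$,
\[
q_k^0=(z_{k-1}/z_k)^c,\qquad q_k^1=q_k^0(1-q_k^0),\qquad \E X_k=\cO(q_k^1).
\]
Their aim was to describe the domain of attraction of the Dickman distributions, a problem also studied by Pinsky \cite{Pi}. Later, Tregubova and Khartov \cite{TK} gave a convergence criterion for triangular arrays in the classical setting of summation theory.

Rates of convergence have mostly been obtained by Stein's method. Goldstein \cite{Go} treated the Quickselect algorithm in the Wasserstein distance, and several weighted sums were handled in a smoother distance in \cite{BG}. Bhattacharjee and Schulte \cite{BS} found the optimal Kolmogorov rates for $z_k=k$ and Bernoulli or Poisson variables with means $c/(k+\beta)$. For $z_k$ the logarithms of the primes, the problem concerns logarithmic averages over friable integers, see \cite{TW}. The most general bound known to us is due to Bhattacharjee \cite[Theorem~1.1]{Bh}, and allows for random weights. It has the form $C\varepsilon_n^{\min\{1,c\}}$, where $\varepsilon_n$ combines the largest gap between the weights, a discrepancy of the means and an error of Poisson approximation. This bound requires finite means and is never of smaller order than $(z_1/z_n)^{\min\{1,c\}}$. The lower bounds in \cite{BS,Bh} concern particular models.

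We prove matching upper and lower bounds with no further assumption on the weights or on the random variables. For a function $f:(0,\infty)\to[0,\infty]$ and $\kappa,T>0$, put
\[
\sz{f}=\sup_{0<t\le T}t^\kappa\min\{1,f(t)\}.
\]
For $\kappa\le c$ and $\kappa<2$, our main result, Theorem~\ref{thm:main}, states that $\sz{d_K(S(t)/t,D_c)}$ is comparable to
\[
\Big\langle\,\Big|\frac1t\sum_{k}\E\big[z_kX_k\one_{\{z_kX_k\le t\}}\big]-c\Big|
+\sum_{k:\,z_k\le t}\Prob{z_kX_k>t}\Big\rangle_{\kappa,T},
\]
with constants depending only on $c$ and $\kappa$. For $2\le\kappa\le c$, the first $\lfloor\kappa\rfloor$ truncated cumulants take the place of the truncated mean. The theorem also covers the Wasserstein distance. Statements of this kind are modelled on Ibragimov's necessary and sufficient conditions for rates in the central limit theorem \cite{Ib66,Ib67}, where higher rates likewise require matching moments, and on Hall's two-sided bounds for stable limits \cite{Ha}. The proofs use an induction over scales instead of Stein's method, and we do not compute the constants.

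In Section~\ref{sec:upper}, we prove an upper bound for general independent non-negative summands. Section~\ref{sec:two} contains the two-sided bounds and a comparison with \cite{BS,Bh}. In Section~\ref{sec:doa}, we replace the sufficient conditions of \cite{BM} by necessary and sufficient ones. Section~\ref{sec:range} shows that the ranges of $\kappa$ cannot be enlarged. Two estimates for convolutions are proved in the Appendix.

Unless stated otherwise, $C$ and the constants implied by $\cO$ and $\asymp$ depend only on $c$ and $\kappa$. The value of $C$ may change from line to line.

\section{Sums of non-negative random variables}\label{sec:upper}

Fix $\kappa>0$ and let
\[
m=\max\{1,\lfloor\kappa\rfloor\},\qquad N=m+2,
\]
so that $\kappa<m+1$. For a finite family $(Y_k)$ of independent non-negative random variables and $t>0$, let
\[
\hS(t)=\sum_kY_k\one_{\{Y_k\le t\}}.
\]
Denote by $K_j(t)$ the $j$th cumulant of $\hS(t)/t$, which is the sum of the corresponding cumulants of the summands. Define
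\begin{equation}\label{eq:chi}
\chi(t)=\max_{1\le j\le m}\Big|K_j(t)-\frac cj\Big|,\qquad
\gamma(t)=\sum_k\Prob{Y_k>0}\Prob{Y_k>t}.
\end{equation}
Let $\sigma=\sum_k\Prob{Y_k\in\cdot}$, considered as a measure on $(0,\infty)$. Since $tK_1(t)=\int_{(0,t]}y\,\sigma(dy)$, integration by parts gives
\begin{equation}\label{eq:parts}
\sigma((x,t])=K_1(t)-K_1(x)+\int_x^tK_1(y)\,\frac{dy}y,\quad 0<x\le t.
\end{equation}
We write $P_t$ for the law of $\hS(t)$ and $\Pi_{s,t}$ for the law of the sum of the points of $\eta_c$ in $(s,t]$. Thus $\Pi_{0,t}=\Pi_{0,s}*\Pi_{s,t}$ is the law of $tD_c$.

If the summands, $t$ and $T$ are multiplied by the same number $u>0$, then the values of $\chi$, $\gamma$ and the other error terms used below do not change, while $\sz{\cdot}$ is multiplied by $u^\kappa$. Hence, for any such term $f$ with $\sz{f}>0$, we may assume that $\sz{f}=1$. We refer to this as \emph{normalizing} $f$. It yields $f(t)\le t^{-\kappa}$ for $1<t\le T$. Note that $\sz{\chi}>0$, since $K_1(t)\to0$ as $t\to0$.

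\begin{theorem}\label{thm:array}
Let $S=\sum_kY_k$ and $T>0$. If $\kappa\le c$, then
\[
d_K(S/T,D_c)\le\sum_k\Prob{Y_k>T}+CT^{-\kappa}\sz{\chi+\gamma}.
\]
If $\kappa<c+1$, then
\[
\min\{1,d_W(S/T,D_c)\}\le\frac1T\sum_k\E\big[Y_k\one_{\{Y_k>T\}}\big]+CT^{-\kappa}\sz{\chi+\gamma}.
\]
\end{theorem}

\begin{proof}
Let $\kappa<c+1$ and normalize $\chi+\gamma$. Put $t_0=4^{1/\kappa}$. We may assume that $T\ge t_0$, since both claims are trivial otherwise. With $\alpha=\max\{0,\kappa-c\}\in[0,1)$, define
\begin{equation}\label{eq:v}
v(x)=\min\{1,x\}^\alpha(1+x)^N,\qquad G_t(x)=\Prob{\hS(t)\le tx}-F(x),
\end{equation}
and
\[
\Lambda=\sup_{t_0\le t\le T}t^\kappa\sup_{x>0}v(x)|G_t(x)|,\qquad
\Lambda'=\sup_{t_0\le t\le T}t^\kappa\sup_{x\ge1}x^N|G_t(x)|.
\]
It suffices to prove that $\Lambda\le C$. Indeed, $1/v$ is integrable, $v\ge1$ if $\kappa\le c$, and the sums on the right-hand sides bound the cost of replacing $S$ by $\hS(T)$.

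For $1<t\le T$ we have $K_1(t)\le c+1$, so \eqref{eq:mom} gives
\begin{equation}\label{eq:apriori}
(1+x)^N|G_t(x)|\le C,\quad x\ge0.
\end{equation}
In particular, $\Lambda$ is finite. By \eqref{eq:parts},
\begin{equation}\label{eq:sigma}
|\sigma((x,t])-c\log(t/x)|\le Cx^{-\kappa},\quad 1<x\le t\le T.
\end{equation}

First we treat small arguments. Let $t_0\le a\le t\le T$ and $x=a/t$. Let $E$ be the event that no $Y_k$ lies in $(a,t]$, and put $e_k=\Prob{a<Y_k\le t}$. Since $\sum_ke_k^2\le\gamma(a)\le a^{-\kappa}\le1/4$, \eqref{eq:sigma} yields
\[
\mathbf P(E)=\prod_k(1-e_k)=x^c(1+\cO(a^{-\kappa})).
\]
Conditionally on $E$, the variables $Y_k\one_{\{Y_k\le a\}}$ remain independent. The law of the $k$th one changes in total variation by
\[
\Prob{0<Y_k\le a}\frac{e_k}{1-e_k}\le2\Prob{Y_k>0}\Prob{Y_k>a}.
\]
As $\{\hS(t)\le a\}=E\cap\{\hS(a)\le a\}$, we obtain from \eqref{eq:F} that
\[
G_t(x)=x^c\big(G_a(1)+\cO(a^{-\kappa})\big).
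\]
Since $c+\alpha\ge\kappa$, it follows that
\[
t^\kappa x^\alpha|G_t(x)|\le x^{c+\alpha-\kappa}\big(a^\kappa|G_a(1)|+C\big)\le\Lambda'+C.
\]
If $x<t_0/t$, the estimate of $\mathbf P(E)$ for $a=t_0$ and \eqref{eq:F} give $|G_t(x)|\le Ct^{-c}$. Then $t^\kappa x^\alpha|G_t(x)|\le Ct^{\kappa-c-\alpha}\le C$. Altogether,
\begin{equation}\label{eq:LL}
\Lambda\le2^N\Lambda'+C.
\end{equation}

Next we bound $\Lambda'$. Fix $\theta\in(0,1/2]$. If $t_0\le t<t_0/\theta$, then $t^\kappa x^N|G_t(x)|\le C\theta^{-\kappa}$ by \eqref{eq:apriori}. If $t_0/\theta\le t\le T$, let $s=\theta t$ and write
\begin{equation}\label{eq:split}
P_t-\Pi_{0,t}=(P_t-P_s*\Pi_{s,t})+(P_s-\Pi_{0,s})*\Pi_{s,t}.
\end{equation}
By Lemma~\ref{lem:block} and \eqref{eq:sigma}, this gives
\[
x^N\big|G_t(x)-(\psi*\Pi_{\theta,1})(x)\big|\le Cs^{-\kappa},\qquad\text{where }\psi(x)=G_s(x/\theta).
\]
By definition, $|\psi(x)|\le\Lambda s^{-\kappa}/v(x/\theta)$. Moments are polynomials in the cumulants and $\chi(s)\le s^{-\kappa}\le1$. Hence, for $0\le i<m$,
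\[
\Big|\int_0^\infty x^i\psi(x)\,dx\Big|
=\frac{\theta^{i+1}}{i+1}\big|\E(\hS(s)/s)^{i+1}-\E D_c^{i+1}\big|\le Cs^{-\kappa}.
\]
Lemma~\ref{lem:smooth} and the right-continuity of $G_t$ now yield
\[
\Lambda'\le C\theta^{1+\min\{m,c\}-\kappa}\log(1/\theta)\,\Lambda+C\theta^{-\kappa-m},
\]
with $C$ independent of $\theta$. Since $\kappa<1+\min\{m,c\}$, we can choose $\theta$, depending only on $c$ and $\kappa$, so that the coefficient of $\Lambda$ is at most $2^{-N-1}$. Then \eqref{eq:LL} gives $\Lambda\le\Lambda/2+C$, which completes the proof.
\end{proof}

\section{Two-sided bounds for weighted sums}\label{sec:two}

From now on, $Y_k=z_kX_k$ and $r_k=\Prob{X_k\ge1}$. We use the notation of Section~\ref{sec:upper} for the family $\{Y_k:z_k\le T\}$. Since $Y_k\in\{0\}\cup[z_k,\infty)$, the quantities $\hS(t)$, $K_j(t)$ and $\chi(t)$ do not depend on $T\ge t$. Define
\[
\omega(t)=\sum_{z_k\le t}\Prob{Y_k>t},\qquad
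\bo(t)=\frac1t\sum_{z_k\le t}\E\big[Y_k\one_{\{Y_k>t\}}\big]\ge\omega(t),
\]
and
\[
\Delta_K(t)=d_K(S(t)/t,D_c),\qquad \Delta_W(t)=d_W(S(t)/t,D_c).
\]

\begin{theorem}\label{thm:main}
Let $c>0$. The following relations hold for all weights $(z_k)_{k\in\N}$, all independent $(X_k)_{k\in\N}$ in $\N_0$ and all $T>0$, with constants depending only on $c$ and $\kappa$.
\begin{enumerate}[(a)]
\item If $0<\kappa\le c$, then $\sz{\Delta_K}\asymp\sz{\chi+\omega}$.
\item If $0<\kappa<c+1$, then $\sz{\Delta_W}\asymp\sz{\chi+\bo}$.
\end{enumerate}
\end{theorem}

Splitting the sums according to whether $z_k\le x$, we obtain for $0<x\le t\le T$ that
\begin{gather}
\Big|\sigma((x,t])-\sum_{x<z_k\le t}r_k\Big|\le\omega(x)+\omega(t),\label{eq:sr}\\
\gamma(x)\le\omega(x)+\sum_{x<z_k\le T}r_k^2.\label{eq:gr}
\end{gather}
We prove the lower bounds for a weaker distance. Let $U$ be uniform on $[0,1]$ and independent of everything else, and put
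\[
\Delta_*(t)=d_K(S(t)/t+U,\,D_c+U).
\]
Adding $U$ averages distribution functions over intervals of unit length, so $\Delta_*\le\min\{\Delta_K,\Delta_W\}$.

\begin{lemma}\label{lem:converse}
For every $\kappa>0$, we have $\sz{\chi+\omega}\le C\sz{\Delta_*}$.
\end{lemma}

\begin{proof}
Since $S(t)=0$ for $t<z_1$, we have $\sz{\Delta_*}>0$ and can normalize $\Delta_*$. Let $t_0$ be a sufficiently large constant depending only on $c$ and $\kappa$, and let $t_1=2t_0$. It suffices to show that $\chi(t)+\omega(t)\le Ct^{-\kappa}$ for $t_1\le t\le T$.

\emph{Step 1: the probabilities $r_k$.}
For $\xi\ge0$ and $x\in[0,1]$, we have $\Prob{\xi+U\le x}=\E(x-\xi)_+$. With $J=A/(c+1)$, \eqref{eq:F} therefore gives
\begin{equation}\label{eq:J}
\big|\E(x-S(t)/t)_+-Jx^{c+1}\big|\le t^{-\kappa},\quad x\in[0,1],\ 1<t\le T.
\end{equation}
Let $t_0\le t\le T$. Then $\Prob{S(t)\le t}\ge J/2$. Using $1-e^{-y}\ge\min\{y,1\}/2$, we get
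\[
\frac J{2e}\le\E e^{-S(t)/t}\le\exp\{-(K_1(t)+\omega(t))/2\}.
\]
Thus,
\begin{equation}\label{eq:bdd}
\Prob{S(t)\le t}\ge J/2\quad\text{and}\quad K_1(t)+\omega(t)\le C,\qquad t_0\le t\le T.
\end{equation}
Now let $t_0\le s\le t\le\min\{2s,T\}$ and $Q(s,t)=\prod_{s<z_k\le t}(1-r_k)$. If $X_k\ge1$ for some $k$ with $s<z_k\le t$, then $S(t)>s$. Hence
\[
\E(s-S(t))_+=Q(s,t)\,\E(s-S(s))_+,
\]
and \eqref{eq:J} yields $Q(s,t)=(s/t)^c+\cO(t^{-\kappa})$. Taking $t=z_k$ and $s\uparrow z_k$ shows that $r_k\le Cz_k^{-\kappa}\le1/2$ for $t_0<z_k\le T$. Also, $\sum_{s<z_k\le t}r_k\le-\log Q(s,t)\le C$. Consequently,
\begin{equation}\label{eq:r}
\sum_{s<z_k\le t}r_k^2\le Ct^{-\kappa},\qquad
\sum_{s<z_k\le t}r_k=c\log(t/s)+\cO(t^{-\kappa}).
\end{equation}

\emph{Step 2: multiple points.}
Let $t_1\le t\le T$ and $s=t/2$. The Laplace transforms of two non-negative random variables differ by at most their Kolmogorov distance. Cancelling the transform of $U$ and taking logarithms, we obtain
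\[
\log\E e^{-S(t)/t}=\log\E e^{-D_c}+\cO(t^{-\kappa}),\quad
\log\E e^{-S(s)/t}=\log\E e^{-D_c/2}+\cO(t^{-\kappa}).
\]
Subtract these relations, and note that $\log\E e^{-Y_k/t}=-\E(1-e^{-Y_k/t})+\cO(r_k^2)$ for $s<z_k\le t$. By \eqref{eq:r},
\[
\sum_{s<z_k\le t}\E(1-e^{-Y_k/t})=c\int_{1/2}^1(1-e^{-y})\frac{dy}y+\cO(t^{-\kappa}).
\]
By \eqref{eq:r} and integration by parts, $\sum_{s<z_k\le t}r_k(1-e^{-z_k/t})$ satisfies the same estimate. The difference of the two sums equals
\[
\sum_{s<z_k\le t}\E\big[(e^{-z_k/t}-e^{-Y_k/t})\one_{\{X_k\ge2\}}\big]
\ge e^{-1}(1-e^{-1/2})\sum_{s<z_k\le t}\Prob{X_k\ge2}.
\]
So the last sum is $\cO(t^{-\kappa})$. Summing over the intervals $(2^{-i-1}T,2^{-i}T]$ gives
\begin{equation}\label{eq:mult}
\sum_{x<z_k\le T}\big(\Prob{X_k\ge2}+r_k^2\big)\le Cx^{-\kappa},\quad t_1\le x\le T.
\end{equation}

\emph{Step 3: a non-uniform bound.}
Let $\Omega=\sup_{t_1\le t\le T}t^\kappa\omega(t)$, which is finite, and define
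\[
H_t(x)=\Prob{\hS(t)/t+U\le x}-\Prob{D_c+U\le x},\qquad B(t)=\sup_{x\ge0}x^N|H_t(x)|.
\]
For $t_1\le t\le T$, we have $B(t)\le C$ by \eqref{eq:bdd} and \eqref{eq:mom}, and
\begin{equation}\label{eq:Hsup}
\sup_x|H_t(x)|\le\Delta_*(t)+\omega(t)\le(1+\Omega)t^{-\kappa}.
\end{equation}
Let $2t_1\le t\le T$ and $s=t/2$. By \eqref{eq:sr}, \eqref{eq:gr}, \eqref{eq:r} and \eqref{eq:mult}, Lemma~\ref{lem:block} applies with $\beta\le C(1+\Omega)t^{-\kappa}$. Convolve \eqref{eq:split} with the uniform law on $[0,t]$, which is the convolution of the uniform law on $[0,s]$ with $(\delta_0+\delta_s)/2$. This gives
\[
x^N\big|H_t(x)-\E H_s(2(x-Z))\big|\le C(1+\Omega)t^{-\kappa},
\]
where $Z$ has the law $\Pi_{1/2,1}*\frac12(\delta_0+\delta_{1/2})$. The function $H_s$ vanishes on the negative half-line, and $x^N\le2(x-Z)^N+CZ^N$ if $Z\le x$. Using \eqref{eq:Hsup}, we arrive at
\[
t^\kappa B(t)\le2^{1+\kappa-N}s^\kappa B(s)+C(1+\Omega).
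\]
Since $N>1+\kappa$, iterating down to the interval $[t_1,2t_1)$ yields
\begin{equation}\label{eq:B}
B(t)\le C(1+\Omega)t^{-\kappa},\quad t_1\le t\le T.
\end{equation}

\emph{Step 4: large summands.}
Fix $\theta\in(0,1/2]$. Let $t_1/\theta\le t\le T$ and $s=\theta t$. The events
\[
E_k=\{Y_k>t,\ S(s)-Y_k\le s\},\quad z_k\le s,
\]
are disjoint, and $\mathbf P(E_k)\ge\Prob{Y_k>t}J/2$ by independence and \eqref{eq:bdd}. On each of them, $\hS(s)+sU\le t<S(s)+sU$. Since $\hS(s)\le S(s)$,
\begin{align*}
\frac J2\sum_{z_k\le s}\Prob{Y_k>t}
&\le\Prob{\hS(s)+sU\le t}-\Prob{S(s)+sU\le t}\\
&\le|H_s(1/\theta)|+\Delta_*(s)\le\theta^NB(s)+s^{-\kappa}.
\end{align*}
If $s<z_k\le t$, then $Y_k>t$ forces $X_k\ge2$, so these indices contribute at most $Cs^{-\kappa}$ to $\omega(t)$ by \eqref{eq:mult}. For $t_1\le t<t_1/\theta$, we have $t^\kappa\omega(t)\le C\theta^{-\kappa}$ by \eqref{eq:bdd}. Together with \eqref{eq:B}, these estimates give
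\[
\Omega\le C\theta^{-\kappa}+C\theta^{N-\kappa}(1+\Omega),
\]
with $C$ independent of $\theta$. Choosing $\theta$ small, we conclude that $\Omega\le C$.

\emph{Step 5: cumulants.}
By \eqref{eq:Hsup} and \eqref{eq:B}, we now have $|H_t(x)|\le Ct^{-\kappa}(1+x)^{-N}$ for $x\ge0$ and $t_1\le t\le T$. Integrating against $jx^{j-1}$ shows that the first $m$ moments of $\hS(t)/t+U$ and $D_c+U$ differ by $\cO(t^{-\kappa})$. The same then holds for their cumulants. The cumulants of $U$ cancel, so $\chi(t)\le Ct^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound on $\sz{\Delta_K}$ follows from Lemma~\ref{lem:converse}. So does the lower bound on $\sz{\Delta_W}$, because
\begin{equation}\label{eq:bo}
\bo(t)=\E S(t)/t-K_1(t)\le\Delta_W(t)+\chi(t).
\end{equation}

For the upper bounds, we first show that $\sz{\gamma}\le C\sz{\chi+\omega}$. Normalize $\chi+\omega$. By \eqref{eq:parts} and \eqref{eq:sr},
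\[
\sum_{x<z_k\le t}r_k=c\log(t/x)+\cO(x^{-\kappa}),\quad 1<x\le t\le T.
\]
Thus $r_k\le Cz_k^{-\kappa}$ for $1<z_k\le T$, and the sum of the $r_k$ over any dyadic block in $(1,T]$ is at most $C$. Hence $\sum_{x<z_k\le T}r_k^2\le Cx^{-\kappa}$, and \eqref{eq:gr} gives $\gamma(x)\le Cx^{-\kappa}$ for $1<x\le T$, as claimed. Theorem~\ref{thm:array} now yields, in the respective ranges of $\kappa$,
\[
T^\kappa\Delta_K(T)\le C\sz{\chi+\omega},\qquad
T^\kappa\min\{1,\Delta_W(T)\}\le C\sz{\chi+\bo}.
\]
The right-hand sides are non-decreasing in $T$, so the result follows.
\end{proof}

\begin{remark}
Let $\kappa\le c$, and let $\phi$ be a positive function such that $\phi(t)\to0$ and $t^\kappa\phi(t)$ is non-decreasing. By Theorem~\ref{thm:main},
\[
\Delta_K(t)=\cO(\phi(t))\quad\text{if and only if}\quad\chi(t)+\omega(t)=\cO(\phi(t))
\]
as $t\to\infty$, where the implied constants may depend on the model. The same holds for $\Delta_W$ and $\chi+\bo$ if $\kappa<c+1$. Since $\omega\le\bo$, the theorem also gives $\sz{\Delta_K}\le C\sz{\Delta_W}$ for $\kappa\le c$, without the power loss that comes from a smoothing inequality.
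\end{remark}

\begin{remark}\label{rem:sup}
There is no such comparison at a single value of $t$. Suppose that $m=1$ and that the weights in $(0,1]$ all equal $1$ and carry Bernoulli variables with $\sum r_k=c$. Then $\chi(1)=\omega(1)=0<\Delta_K(1)$. In the other direction, let $z_1=h$, $z_2>1$ and $X_1=\lfloor D_c/h\rfloor$. As $h\to0$, we have $\Delta_K(1)\to0$, while $\omega(1)\to\Prob{D_c>1}>0$.
\end{remark}

When the means $\lambda_k=\E X_k$ are finite, the case $\kappa\le1$ can be stated in terms of $\E S(t)$. For $\lambda_k>0$, let $X_k^*$ have the size-biased distribution of $X_k$; indices with $\lambda_k=0$ are ignored. Put
\[
R=\sup_{t\le T}|\E S(t)-ct|,\qquad R'=\sup_{t\le T}t\,\bo(t).
\]

\begin{corollary}\label{cor:mean}
With constants depending only on $c$,
\[
\Delta_K(T)\le C\Big(\frac{R+R'}T\Big)^{\min\{1,c\}}\quad\text{and}\quad
\sup_{t\le T}t\Delta_W(t)\asymp R+R'.
\]
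Moreover, with $d_{TV}$ denoting the total variation distance,
\begin{equation}\label{eq:TV}
R'\le CR+\sum_{z_k\le T}z_k\lambda_k\,d_{TV}(X_k^*,X_k+1).
\end{equation}
If $\E X_k(X_k-1)\le L\lambda_k^2$ for all $k$, then $R'\le C(1+L)R$.
\end{corollary}

\begin{proof}
For $m=1$, the identity in \eqref{eq:bo} gives $\chi(t)+\bo(t)\le(R+2R')/t$. Hence $\sz{\chi+\bo}\le(R+2R')^\kappa$ for $\kappa\le1$. Theorem~\ref{thm:main} yields the bound on $\Delta_K$, and also $t\min\{1,\Delta_W(t)\}\le C(R+R')$. If $\Delta_W(t)>1$, then $t\le C(R+R')$, and we use $t\Delta_W(t)\le\E S(t)+ct\le2ct+R$.

Conversely, let $u=\sup_{t\le T}t\Delta_W(t)$. Then $R\le u$, and $t\min\{1,\bo(t)\}\le Cu$ by Theorem~\ref{thm:main}(b). If $\bo(t)>1$, then $t\le Cu$ and $t\bo(t)\le\E S(t)\le ct+u$. Thus $R'\le Cu$.

For the last two claims, note that $t\bo(t)\le\E S(t)\le(c+1)R$ if $t\le R$. Let $R<t\le T$. The jumps of $\E S(\cdot)$ are at most $2R$, so $\sum_{z_k\le t}(z_k\lambda_k)^2\le2(c+1)Rt$. Furthermore,
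\[
t\bo(t)=\sum_{z_k\le t}z_k\lambda_k\Prob{z_kX_k^*>t}.
\]
For $z_k\le t$, Markov's inequality gives
\begin{align*}
\Prob{z_k(X_k+1)>t}&\le\Prob{2z_kX_k>t}\le2z_k\lambda_k/t,\\
\Prob{z_kX_k^*>t}&\le\Prob{2z_k(X_k^*-1)>t}\le2z_k\E X_k(X_k-1)/(\lambda_kt).
\end{align*}
The first line implies \eqref{eq:TV}, and the second implies the final claim.
\end{proof}

\begin{remark}
For $T=z_n$, \eqref{eq:TV} shows that $(R+R')/T\le C\varepsilon_n$, where $\varepsilon_n$ is the error term of \cite[Theorem~1.1]{Bh} for the weights $z_k/z_n$. So, for deterministic weights, Corollary~\ref{cor:mean} contains that bound up to the value of the constant. As our constants do not depend on the model, our upper bounds can also be applied conditionally on random weights.
\end{remark}

\begin{example}
Bernoulli, Poisson and geometric variables satisfy the last condition of Corollary~\ref{cor:mean} with $L=2$. For them, $\sup_{t\le T}t\Delta_W(t)\asymp R$, whatever the weights and the means are.

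If $z_k=k$ and $X_k\sim\mathrm{Ber}(c/k)$ for $k\ge c$, with $X_k=0$ for $k<c$, then $R=\cO(1)$. We recover the rate $\Delta_K(n)=\cO(n^{-\min\{1,c\}})$ of \cite{BS} and obtain $\Delta_W(n)=\cO(1/n)$ for all $c$. In this case, the sum in \eqref{eq:TV} is of order $\log n$, so the general bound of \cite{Bh} loses a logarithm.

If $z_k=\log p_k$ for the $k$th prime $p_k$ and $X_k$ is geometric with mean $1/(p_k-1)$, then $R=\cO(1)$ for $c=1$ by Mertens' theorem. Hence $\Delta_W(z_n)=\cO(1/\log p_n)$. This rate was obtained in \cite{BG,Bh} for a smoother distance and for $d_K$.
\end{example}

\begin{example}\label{ex:heavy}
Let $z_k=k$ and $X_1=0$. For $k\ge2$, let $X_k$ equal $1$ with probability $1/k$, $k^2$ with probability $1/k^2$, and $0$ otherwise. Then $\E S(t)/t\to\infty$, so the moment conditions of \cite{BM} fail and the bound of \cite{Bh} is trivial. With $c=\kappa=1$, we have $\omega(t)\asymp t^{-1/3}$ and $\chi(t)=\cO(t^{-1/3})$ for large $t$. By Theorem~\ref{thm:main}, $\Delta_K(t)$ is $\cO(t^{-1/3})$ and is not $o(t^{-1/3})$.
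\end{example}

\section{The domain of attraction}\label{sec:doa}

In this section, the weights are strictly increasing, $m=1$, and $\sigma$ refers to the whole sequence $(Y_k)_{k\in\N}$. By \cite[Theorem~3.2]{BM}, $\nu_n\vd\eta_c$ if and only if, for all $0<a<b<\infty$,
\begin{equation}\label{eq:BM}
\lim_{n\to\infty}\prod_{az_n<z_k\le bz_n}q_k^0=\Big(\frac ab\Big)^c,\qquad
\liminf_{n\to\infty}\sum_{az_n<z_k\le bz_n}\frac{q_k^1}{q_k^0}\ge c\log\frac ba.
\end{equation}
For asymptotically negligible summands, criteria like (ii) below belong to classical summation theory, cf.\ \cite{TK}. We do not assume negligibility. The second example in Remark~\ref{rem:sup} shows that the necessity of (ii) relies on having a single sequence and not a triangular array.

\begin{theorem}\label{thm:doa}
For $c>0$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $z_n^{-1}\sum_{k=1}^nz_kX_k\vd D_c$ as $n\to\infty$.
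\item As $t\to\infty$,
\[
\frac1t\sum_k\E\big[z_kX_k\one_{\{z_kX_k\le t\}}\big]\to c\quad\text{and}\quad
\sum_{z_k\le t}\Prob{z_kX_k>t}\to0.
\]
\item $\nu_n\vd\eta_c$ and $\Prob{\max_{k\le n}z_kX_k>z_n}\to0$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $f(t)\to0$ if and only if $T^{-\kappa}\sz{f}\to0$. By Theorem~\ref{thm:main}(a) with $\kappa=\min\{1,c\}$ and the continuity of $F$, statement (ii) is equivalent to $S(t)/t\vd D_c$ as $t\to\infty$. This implies (i), and it follows from (i) once we know that $z_{n+1}/z_n\to1$.

Assume (i), and let $W_n=S(z_n)/z_n$. For $x\in(0,1)$,
\[
\Prob{W_{n+1}\le x}=q_{n+1}^0\,\Prob{W_n\le xz_{n+1}/z_n}.
\]
If $(q,\rho)\in[0,1]\times[1,\infty]$ is a limit point of $(q_{n+1}^0,z_{n+1}/z_n)$, then $F(x)=qF(\rho x)$ on $(0,1)$. By \eqref{eq:F}, $\rho$ is finite, $q=\rho^{-c}$, and $F(y)=Ay^c$ for all $y\in(0,\rho)$. On the other hand, let $y>1$. The sum of the points of $\eta_c$ in $(0,y]$ is at most $y$ with probability $A$. The part of this event on which $\eta_c((1,y])=0$ has probability $y^{-c}F(y)$, and the remaining part has positive probability by \eqref{eq:F}. Thus $F(y)<Ay^c$. Hence $\rho=1$, and (i) implies (ii).

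Since $1-e^{-\omega(z_n)}\le\Prob{\max_{k\le n}Y_k>z_n}\le\omega(z_n)$, the second condition in (iii) means that $\omega(z_n)\to0$. Assume (ii). By \eqref{eq:parts} and \eqref{eq:sr},
\begin{equation}\label{eq:rlim}
\sum_{at<z_k\le bt}r_k\to c\log(b/a)\quad\text{as }t\to\infty,\quad 0<a<b<\infty.
\end{equation}
In particular, $r_k\to0$. Moreover, $\sum_{t/2<z_k\le t}\Prob{X_k\ge2}\le\omega(t)\to0$. These facts imply \eqref{eq:BM}, and so (iii) holds.

Finally, assume (iii). The first relation in \eqref{eq:BM} gives $z_{n+1}/z_n\to1$ on taking $a=1$, and $r_n\to0$ on taking $b=1$ and $a$ close to $1$. It therefore yields \eqref{eq:rlim}. Also, $\omega(t)\le\omega(z_n)$ for $z_n\le t<z_{n+1}$, so $\omega(t)\to0$. By \eqref{eq:sr}, $\sigma((at,t])\to c\log(1/a)$ for all $a\in(0,1)$. Hence $t^{-1}\int_{(t/2,t]}y\,\sigma(dy)\to c/2$. Summing over dyadic intervals gives $K_1(t)\to c$, which proves (ii).
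\end{proof}

\section{The range of exponents}\label{sec:range}

For $t\ge z_1$, the distribution function of $S(t)/t$ is constant on $[0,z_1/t)$. By \eqref{eq:F}, every model therefore satisfies
\begin{equation}\label{eq:floor}
\Delta_K(t)\ge\frac A2\Big(\frac{z_1}t\Big)^c,\qquad \Delta_W(t)\ge C^{-1}\Big(\frac{z_1}t\Big)^{c+1}.
\end{equation}
In the rest of this section, constants may depend on the example being constructed.

\begin{theorem}
For every $c>0$, there exist weights and Poisson variables $(X_k)_{k\in\N}$ such that $\Delta_K(t)\asymp t^{-c}$ as $t\to\infty$. Furthermore, part (a) of Theorem~\ref{thm:main} fails for every $\kappa>c$, and part (b) fails for every $\kappa\ge c+1$.
\end{theorem}

\begin{proof}
Fix $\kappa>0$, and let $g$ be a measurable function on $(0,\infty)$ with $|g|\le c/2$ and
\begin{equation}\label{eq:g}
\int_0^tx^{j-1}g(x)\,dx=\cO(t^{j-\kappa})\quad\text{as }t\to\infty,\quad 1\le j\le m.
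\end{equation}
Let $b_i=i^{1/(m+1)}$ and $I_i=(b_{i-1},b_i)$, so that $|I_i|=\cO(b_i^{-m})$. On each $I_i$, take the $m$-point Gaussian quadrature rule for the measure $(c+g(x))dx$. Its nodes lie in $I_i$, its coefficients are positive, and it is exact for polynomials of degree less than $2m$, see \cite[Section~3.4]{Sz}. Let $(z_k)_{k\in\N}$ list all the nodes, let $w_k$ be their coefficients, and let $X_k$ be Poisson with mean $\lambda_k=w_k/z_k=\cO(z_k^{-m-1})$.

For $j\le m$, the $j$th cumulant of $S(t)$ is
\[
\sum_{z_k\le t}w_kz_k^{j-1}=\int_0^tx^{j-1}(c+g(x))\,dx+\cO(t^{j-1-m})=\frac{ct^j}j+\cO(t^{j-\kappa}).
\]
Since $\E[X_k^{m+1}\one_{\{X_k\ge2\}}]=\cO(\lambda_k^2)$ and $\sum_{z_k\le t}\lambda_k=\cO(\log t)$,
\[
\sum_{z_k\le t}\E\big[(Y_k/t)^{m+1}\one_{\{Y_k>t\}}\big]\le Ct^{-m-1}\sum_{z_k\le t}\lambda_k=\cO(t^{-\kappa}).
\]
This sum bounds $\bo(t)$. The first $m$ moments of $Y_k/t$ are uniformly bounded for $z_k\le t$, so the sum also bounds, up to a constant, the effect of truncation on the first $m$ cumulants of $S(t)/t$. Hence $\sz{\chi+\bo}$ is bounded in $T$.

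Take $g=0$. For $\kappa=c$, Theorem~\ref{thm:main} and \eqref{eq:floor} give $\Delta_K(t)\asymp t^{-c}$. By \eqref{eq:floor}, part (a) fails for $\kappa>c$ and part (b) fails for $\kappa>c+1$.

It remains to treat $\kappa=c+1$. Choose a continuous $g_0\not\equiv0$ supported by $[1,2]$, with $|g_0|\le c/2$ and $\int x^{j-1}g_0(x)dx=0$ for $0\le j\le m$. The function
\[
\varphi(u)=u^{-\kappa}\int_1^2e^{-ux}g_0(x)\,\frac{dx}x,\quad u>0,
\]
is not identically zero, is $\cO(u^{m+1-\kappa})$ at zero and decays exponentially at infinity. Changing the sign of $g_0$ if necessary, we find $u_0>0$ and an integer $L\ge3$ such that $\varphi(u_0)>0$ and $\sum_{i\in\mathbb Z\setminus\{0\}}|\varphi(u_0L^i)|\le\varphi(u_0)/2$. Then
\[
g(x)=\sum_{i\ge0}(-1)^iL^{-i\kappa}g_0(x/L^i)
\]
satisfies $|g|\le c/2$ and \eqref{eq:g}.

Let $t=L^n$, which is one of the points $b_i$. The derivative of order $2m$ of $x\mapsto(1-e^{-ux})/x=\int_0^ue^{-xy}dy$ is bounded by $u^{2m+1}$, and $\sum_i|I_i|^{2m+1}<\infty$. By Taylor's formula, the total quadrature error for this function is $\cO(u^{2m+1})$. Thus, uniformly in $n$,
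\[
\log\frac{\E e^{-uS(t)}}{\E e^{-utD_c}}=u^\kappa\sum_{i=0}^{n-1}(-1)^i\varphi(uL^i)+\cO(u^{2m+1}).
\]
Put $u_j=u_0L^{-j}$. There is a $j_0$ independent of $n$ such that, for $j_0\le j<n$, this expression at $u=u_j$ has sign $(-1)^j$ and modulus comparable to $u_j^{c+1}$. By \eqref{eq:F}, $\E e^{-u_jtD_c}\ge e^{-u_0}A(u_0/(u_jt))^c$. So the function
\[
\Psi(u)=\frac{\E e^{-uS(t)}-\E e^{-utD_c}}u=\int_0^\infty e^{-ux}\big(\Prob{S(t)\le x}-F(x/t)\big)dx
\]
satisfies $(-1)^j\Psi(u_j)\ge C^{-1}t^{-c}$ for $j_0\le j<n$. The integral representation shows that the total variation of $\Psi$ on $(0,\infty)$ is at most $t\Delta_W(t)$. Therefore $t^{c+1}\Delta_W(t)\ge C^{-1}(n-j_0-1)$, and $\sz{\Delta_W}$ is unbounded in $T$.
\end{proof}

\appendix
\section{Results on convolutions}

We use the notation of Section~\ref{sec:upper}. Let $\xi$ be a sum of independent random variables in $[0,t]$ and of the points of an independent Poisson process on $(0,t]$. Since $e^y-1\le2y$ on $[0,1]$,
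\begin{equation}\label{eq:mom}
\E e^{\xi/t}\le\exp\{2\E\xi/t\}.
\end{equation}
The first lemma is a weighted version of Le Cam's operator argument for Poisson approximation \cite{LC}, followed by a comparison of two compound Poisson laws.

\begin{lemma}\label{lem:block}
Let $0<s<t$ and $K_1(t)\le L$, and put
\[
\beta=\gamma(s)+\sup_{s\le x\le t}|\sigma((x,t])-c\log(t/x)|.
\]
Then there is a constant $C$, depending only on $c$, $\kappa$ and $L$, such that
\[
(1+x/t)^N\big|(P_t-P_s*\Pi_{s,t})([0,x])\big|\le C\beta,\quad x\ge0.
\]
\end{lemma}

\begin{proof}
For a signed measure $\mu$ on $[0,\infty)$, let
\[
\|\mu\|=\int(1+x/t)^N|\mu|(dx),\qquad[\mu]=\sup_{x\ge0}(1+x/t)^N|\mu([0,x])|.
\]
Then $\|\mu*\mu'\|\le\|\mu\|\|\mu'\|$ and $[\mu*\mu']\le[\mu]\|\mu'\|$. If $\mu$ has total mass zero, then $[\mu]\le\|\mu\|$. Exponentials below are taken with respect to convolution.

Write the laws of $Y_k\one_{\{Y_k\le s\}}$ and $Y_k\one_{\{s<Y_k\le t\}}$ as $\delta_0+a_k$ and $\delta_0+b_k$. Then $\|a_k\|\le C\Prob{Y_k>0}$ and $\|b_k\|\le C\Prob{Y_k>s}$. The law of $Y_k\one_{\{Y_k\le t\}}$ is $\delta_0+a_k+b_k$. The probability law $(\delta_0+a_k)*e^{b_k}$ has the same mean, and the two differ by
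\[
a_k*b_k+(\delta_0+a_k)*(e^{b_k}-\delta_0-b_k),
\]
whose norm is at most $C\Prob{Y_k>0}\Prob{Y_k>s}$. Replace the factors of $P_t$ one at a time. At each step, the convolution of the other factors has norm at most $C$ by \eqref{eq:mom}. With $b=\sum_kb_k$, this yields
\[
\|P_t-P_s*e^b\|\le C\gamma(s).
\]
Next, $\Pi_{s,t}=e^{b'}$ for $b'=cx^{-1}\one_{(s,t]}(x)dx-c\log(t/s)\delta_0$, and $[b-b']\le2^N\beta$. In the identity
\[
e^b-e^{b'}=\int_0^1(b-b')*e^{ub+(1-u)b'}\,du,
\]
the exponentials under the integral are compound Poisson laws with jumps at most $t$ and means at most $(L+c)t$. By \eqref{eq:mom}, their norms and $\|P_s\|$ are at most $C$. Hence $[P_s*(e^b-e^{b'})]\le C\beta$, and the claim follows.
\end{proof}

The law $\Pi_{\theta,1}$ has an atom of mass $\theta^c$ at the origin. The next lemma shows that, away from the origin, convolution with it gains almost a further factor $\theta$ when enough moments vanish. This gain is what allows $\kappa\ge c$ in Theorem~\ref{thm:array}.

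\begin{lemma}\label{lem:smooth}
Let $\kappa<c+1$ and $\theta\in(0,1/2]$, and let $v$ be given by \eqref{eq:v}. Let $\psi$ be a measurable function vanishing on $(-\infty,0)$ such that
\[
|\psi(x)|\le\frac B{v(x/\theta)},\quad x>0,\qquad\Big|\int x^i\psi(x)\,dx\Big|\le B',\quad 0\le i<m.
\]
Then, for almost all $x>0$,
\[
x^N|(\psi*\Pi_{\theta,1})(x)|\le CB\theta^{1+\min\{m,c\}}\log(1/\theta)+CB'\theta^{-m}.
\]
\end{lemma}

\begin{proof}
Put $\psi_j(x)=x^j\psi(x)$ and $\pi_l(dx)=x^l\Pi_{\theta,1}(dx)$. Then
\[
x^N(\psi*\Pi_{\theta,1})(x)=\sum_{j=0}^N\binom Nj(\psi_j*\pi_{N-j})(x).
\]
The masses of $\pi_0,\dots,\pi_N$ are at most $C$ by \eqref{eq:mom}. For $m<j\le N$, we have $|\psi_j|\le B\theta^j$, so these terms are at most $CB\theta^{m+1}$.

Let $j\le m$ and $l=N-j\ge1$. By Fourier inversion, it suffices to bound $\int|\widehat\psi_j\widehat\pi_l|$, where hats denote Fourier transforms. We have $\widehat\pi_0=e^h$ with
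\[
h(y)=c\int_\theta^1(e^{\mathrm iyx}-1)\frac{dx}x.
\]
For $|y|\ge1$,
\[
-\operatorname{Re}h(y)\ge c\int_{\max\{1,\theta|y|\}}^{|y|}\frac{1-\cos u}u\,du\ge c\log\min\{|y|,1/\theta\}-C.
\]
Integration by parts shows that $h',\dots,h^{(N)}$ are bounded by $C/(1+|y|)$. The $l$th derivative of $e^h$ equals $e^h$ times a polynomial in these derivatives with no constant term. Hence
\[
|\widehat\pi_l(y)|\le\begin{cases}C(1+|y|)^{-1-c},&|y|\le1/\theta,\\ C\theta^c/|y|,&|y|>1/\theta.\end{cases}
\]
Since $N=m+2$, we have $\int x^m|\psi(x)|dx\le CB\theta^{m+1}$. Expanding $e^{\mathrm iyx}$ with a remainder of order $m-j$ gives
\[
|\widehat\psi_j(y)|\le CB'(1+|y|)^{m-1}+CB\theta^{m+1}(1+|y|)^m.
\]
Therefore,
\[
\int_{|y|\le1/\theta}|\widehat\psi_j\widehat\pi_l|\,dy\le CB'\theta^{-m}+CB\theta^{1+\min\{m,c\}}\log(1/\theta).
\]
Finally, fix $p\in(1,2]$ with $p\alpha<1$, and let $p'$ be its conjugate exponent. Then $\|\psi_j\|_p\le CB\theta^{1/p}$. By the H\"older and Hausdorff--Young inequalities,
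\[
\int_{|y|>1/\theta}|\widehat\psi_j\widehat\pi_l|\,dy\le C\theta^c\|\widehat\psi_j\|_{p'}\,\theta^{1-1/p}\le CB\theta^{c+1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arr} R.~Arratia. On the central role of scale invariant Poisson processes on $(0,\infty)$. In \emph{Microsurveys in Discrete Probability}, pp.~21--41. Amer. Math. Soc., 1998.

\bibitem{ABT} R.~Arratia, A.~D. Barbour and S.~Tavar\'e. \emph{Logarithmic Combinatorial Structures: a Probabilistic Approach}. European Mathematical Society, Z\"urich, 2003.

\bibitem{Bh} C.~Bhattacharjee. Dickman approximation of randomly weighted sums via Stein's method. arXiv:2606.27875, 2026.

\bibitem{BG} C.~Bhattacharjee and L.~Goldstein. Dickman approximation in simulation, summations and perpetuities. \emph{Bernoulli} 25 (2019), 2758--2792.

\bibitem{BM} C.~Bhattacharjee and I.~Molchanov. Convergence to scale-invariant Poisson processes and applications in Dickman approximation. \emph{Electron. J. Probab.} 25 (2020), no.~79. Numbering as in arXiv:1911.06229.

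\bibitem{BS} C.~Bhattacharjee and M.~Schulte. Dickman approximation of weighted random sums in the Kolmogorov distance. arXiv:2211.10171, 2022.

\bibitem{Go} L.~Goldstein. Non-asymptotic distributional bounds for the Dickman approximation of the running time of the Quickselect algorithm. \emph{Electron. J. Probab.} 23 (2018).

\bibitem{Ha} P.~Hall. Two-sided bounds on the rate of convergence to a stable law. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 349--364.

\bibitem{Ib66} I.~A. Ibragimov. On the accuracy of Gaussian approximation to the distribution functions of sums of independent random variables. \emph{Teor. Veroyatnost. i Primenen.} 11 (1966), 632--655.

\bibitem{Ib67} I.~A. Ibragimov. On the Chebyshev--Cram\'er asymptotic expansions. \emph{Theory Probab. Appl.} 12 (1967), 455--469.

\bibitem{LC} L.~Le~Cam. An approximation theorem for the Poisson binomial distribution. \emph{Pacific J. Math.} 10 (1960), 1181--1197.

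\bibitem{Pi} R.~G. Pinsky. On the strange domain of attraction to generalized Dickman distributions for sums of independent random variables. \emph{Electron. J. Probab.} 23 (2018).

\bibitem{Sz} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}, 4th edition. Amer. Math. Soc., 1975.

\bibitem{TW} G.~Tenenbaum and J.~Wu. Moyennes de certaines fonctions multiplicatives sur les entiers friables, 3. \emph{Compositio Math.} 144 (2008), 339--376.

\bibitem{TK} K.~A. Tregubova and A.~A. Khartov. Sums of independent random variables and the generalized Dickman laws. \emph{Zap. Nauchn. Sem. POMI} 515 (2022), 199--213.

\end{thebibliography}

\end{document}
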